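\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\inte}{\operatorname{int}}
\newcommand{\Sl}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\RP}{\mathbb{RP}^3}

\begin{document}
\sloppy

\title[Invariant compressible and immersed surfaces]{Invariant compressible and immersed surfaces in reducible 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a homeomorphism of a closed oriented 3-manifold $M$ that preserves a closed surface, possibly compressible. We determine exactly when a power of $f$ can be made to preserve a prime decomposition by a composition of slides that fixes the surface. This is always possible for $\pi_1$-injective immersed surfaces, in particular for unions of intersecting incompressible surfaces. The exponent is bounded in terms of $M$ and the abstract surface, and it must depend on both. This extends a theorem of Neofytidis and Wang on one embedded incompressible surface.
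\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed oriented connected 3-manifold. A \emph{sphere system} in a 3-manifold $Y$ is a finite union $\Sigma$ of disjoint embedded 2-spheres in $\inte Y$. We write $Y_\Sigma$ for the result of cutting $Y$ along $\Sigma$ and capping the new boundary spheres with balls. The system is \emph{filling} if every component of $Y_\Sigma$ is irreducible, where $S^3$ counts as irreducible. Our general reference for 3-manifolds is \cite{He}.

The Kneser--Milnor decomposition
$$Y=Y_1\#\cdots\#Y_n\#(\#_m S^1\times S^2)$$
provides filling systems of a special form: $\Sigma=\partial W$, where $W$ is a punctured 3-sphere and $\overline{Y-W}$ consists of the once-punctured irreducible summands $Y_i\ne S^3$ and $m$ copies of $S^2\times I$. We call these systems \emph{standard}. Let $\Sl(Y)$ be the group of compositions of slide homeomorphisms and homeomorphisms isotopic to the identity; see Section \ref{s:slides}. The next theorem goes back to an announcement of C\'esar de S\'a and Rourke \cite{CR}. McCullough proved it following an argument of Scharlemann \cite[Appendix A]{Bon}.

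\begin{theorem}{\normalfont(\cite[pp.~69--71]{Mc1}; see \cite[Theorem 1.2]{NW}).}\label{t:Mc}
Let $\partial W$ be a standard system in a compact oriented connected 3-manifold $Y$. For every orientation-preserving homeomorphism $f$ of $Y$ there is a composition $h$ of isotopies and slides associated with $W$ such that $hf(W)=W$.
\end{theorem}

The main theorem of Neofytidis and Wang \cite[Theorem 1.3]{NW} says that if $f$ preserves an embedded closed oriented connected incompressible surface $F\subset M$, then one can arrange $h|_F=id$. They used it to extend the classification of manifolds with Anosov tori \cite{HHU} to the reducible case, and Manning and Neofytidis used it in the same way for pseudo-Anosov surfaces \cite{MN}.

The proof in \cite{NW} begins by moving $F$ off a standard system. This is not always possible, and Example \ref{e:standard} shows that one must either assume it or admit all filling systems. We do the latter. Call a compact subset of $M$ \emph{avoidable} if it is disjoint from some filling system. Applying Theorem \ref{t:Mc} in the complement, we first obtain the following.

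\begin{theorem}\label{t:compact}
Let $X\subset M$ be an avoidable compact set with finitely many components. There is a filling system $\Sigma\subset M-X$ such that, for every homeomorphism $f$ of $M$ with $f(X)=X$, some composition $h$ of slides and isotopies supported in $M-X$ satisfies $hf(\Sigma)=\Sigma$.
\end{theorem}

Disjoint unions of incompressible surfaces are avoidable, so this contains the result of \cite{NW} and gives what its applications require. Our main concern is with surfaces that cannot be moved off the spheres, such as Heegaard surfaces of reducible manifolds or suitable pairs of intersecting incompressible surfaces.

A \emph{generic surface} $X\subset M$ is the image of a smooth self-transverse immersion of a closed, possibly disconnected surface. Its \emph{regular part} is the complement of the double curves and triple points. We say that a homeomorphism $f$ of $M$ with $f(X)=X$ can be \emph{straightened relative to $X$} if there are a filling system $\Sigma$ transverse to $X$ and $h\in\Sl(M)$ such that
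$$hf(\Sigma)=\Sigma,\qquad h(X)=X,\qquad h|_X\text{ is isotopic to }id_X.$$
Equivalently, $h$ can be taken to be the identity on $X$ after an isotopy of $f$ that preserves $X$. Such an isotopy has to be allowed once $\Sigma$ meets $X$, since $f|_X$ need not preserve any curve, even when it is isotopic to the identity.

\begin{question}\label{q}
Which homeomorphisms can be straightened relative to a given invariant surface?
\end{question}

Let $\phi$ be a homeomorphism of a closed orientable surface $F$. By Nielsen--Thurston theory (see \cite{Iv}), a power of $\phi$, with exponent depending only on $F$, is isotopic to a map supported on an essential subsurface $R$, on each component of which it is pseudo-Anosov, Anosov, or a non-trivial twist of an annulus. If no annulus of $R$ can be isotoped into another component, then $R$ is unique up to isotopy. We call it the \emph{active subsurface} of $\phi$. Our main result answers Question \ref{q} up to a uniformly bounded power.

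\begin{theorem}\label{t:main}
Let $F\subset M$ be an embedded closed orientable surface, not necessarily connected or incompressible. There is an integer $k\geq1$, depending only on the homeomorphism types of $M$ and of $F$, such that the following are equivalent for every homeomorphism $f$ of $M$ with $f(F)=F$:
\begin{itemize}
\item[(1)] some positive power of $f$ can be straightened relative to $F$;
\item[(2)] $f^k$ can be straightened relative to $F$;
\item[(3)] the active subsurface $R$ of $f|_F$ is avoidable;
\item[(4)] the $\pi_1(M)$-module $\pi_2(M)$ is generated by maps $S^2\to M-R$.
\end{itemize}
\end{theorem}

For $\pi_1$-injective surfaces the obstruction vanishes, however they intersect themselves or each other, and one sphere system serves for all homeomorphisms.

\begin{theorem}\label{t:immersed}
Let $X\subset M$ be a generic surface given by an immersion that is $\pi_1$-injective on each component. There is a filling system $\Sigma$ transverse to $X$ such that the homeomorphisms that can be straightened relative to $X$ using $\Sigma$ form a subgroup of finite index in $\mathrm{Homeo}(M,X)$. This subgroup contains all $k$-th powers, where $k\geq 1$ depends only on the homeomorphism types of $M$ and of $X$.
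\end{theorem}

The obstruction does occur, the power cannot be dropped from either theorem, and the exponent in Theorem \ref{t:main} must depend on both $M$ and $F$.

\begin{theorem}\label{t:sharp}
Let $p\geq2$.
\begin{itemize}
\item[(1)] Every reducible $M$ has a Heegaard surface $F$ and a homeomorphism preserving $F$, no positive power of which can be straightened relative to $F$.
\item[(2)] There are an embedded surface $X\subset\#_p\RP$ of genus two and a homeomorphism $f$ with $f|_X=id$, such that $f^k$ can be straightened relative to $X$ only if $p$ divides $k$. The same happens for a union $X$ of two embedded incompressible surfaces in a suitable manifold.
\item[(3)] There are an embedded surface $F\subset\RP\#\RP$ of genus $p+1$ and a homeomorphism $f$ preserving it, such that $f^k$ can be straightened relative to $F$ only if $p$ divides $k$.
\end{itemize}
\end{theorem}

In particular, by (2), no condition on $M$, $F$ and $f|_F$ alone can decide whether $f$ itself can be straightened.

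We decompose the complement of the surface along spheres, then discs, then annuli and tori. This scheme is Bonahon's \cite{Bon}; see also Carvalho and Oertel \cite{CO}. The main tool is Johannson's theorem on generation by Dehn twists \cite{Jo}. What we add is a choice of spheres for which each of these twists either preserves the spheres or is a slide. Invariant filling systems for finite groups of mapping classes, with no surface present, were recently obtained by Bregman and Tshishiku \cite{BT}.

\subsection*{Outline}
Section \ref{s:slides} treats slides and proves Theorem \ref{t:compact}. Section \ref{s:straight} contains the general straightening theorem, whose exponent is bounded in Section \ref{s:bound}. Theorems \ref{t:main} and \ref{t:immersed} are deduced in Section \ref{s:surfaces}, and Theorem \ref{t:sharp} is proved in Section \ref{s:examples}.

\section{Sphere systems and slide homeomorphisms}\label{s:slides}

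Submanifolds are tame, and we use freely the equivalence of the topological, PL and smooth categories in dimension three. Incompressible surfaces with boundary may have disc components.

\begin{lemma}\label{l:pi2}
A sphere system $\Sigma$ in an oriented connected 3-manifold $Y$ without boundary is filling if and only if it generates $\pi_2(Y)$ as a $\pi_1(Y)$-module.
\end{lemma}

\begin{proof}
Attaching a 3-cell along each sphere divides $\pi_2(Y)$ by the submodule that $\Sigma$ generates. The resulting space is homotopy equivalent to $Y_\Sigma$ with some arcs attached. Hence the quotient vanishes exactly when all components of $Y_\Sigma$ have trivial $\pi_2$. By the sphere theorem and the Poincar\'e conjecture, this means that they are irreducible.
\end{proof}

Thus a system remains filling if we add spheres, delete spheres that bound balls, or perform surgery along a disc.

Let $Y$ be compact, oriented and connected, with no boundary spheres, and let $S\subset\inte Y$ be a sphere. Cut $Y$ along $S$ and cap one of the two new boundary spheres with a ball $E$. Let $J_t$ be an isotopy of this manifold, supported in its interior, with $J_0=id$ and $J_1|_E=id$. The homeomorphism of $Y$ induced by $J_1$ is a \emph{slide} of $S$. Up to isotopy it is supported near the union of $S$ and an arc. The slides and the homeomorphisms isotopic to the identity generate the normal subgroup $\Sl(Y)$ of $\mathrm{Homeo}(Y)$. The slides \emph{associated with $W$}, which are the ones used in \cite{Mc1,NW}, are those for which $S\subset\partial W$ and $E$ is attached to $W$.

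\begin{lemma}\label{l:slides}
\begin{itemize}
\item[(1)] For every standard system $\partial W$, the group $\Sl(Y)$ is generated by isotopies and slides associated with $W$. In particular, its elements act on each free factor $\pi_1(Y_i)$ by a conjugation.
\item[(2)] A Dehn twist about a compressible torus is a slide.
\item[(3)] Let $\Sigma$ be a sphere system. If a homeomorphism of $Y_\Sigma$ lies in $\Sl$ on each component and is the identity on the capping balls, then it induces an element of $\Sl(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
In dimension three, a loop of ordered configurations of framed points is homotopic to a product of loops that each move one point. So an isotopy that returns several disjoint balls identically can be replaced by a succession of isotopies that each move one of them.

(1) The subgroup in question is normalized by the stabilizer of $W$, so it is normal in $\mathrm{Homeo}^+(Y)$ by Theorem \ref{t:Mc}. By uniqueness of prime decompositions, any two standard systems differ by an element of $\mathrm{Homeo}^+(Y)$. The subgroup is therefore independent of $W$. A non-separating sphere $S$ belongs to a standard system, with $W$ on a prescribed side. A separating sphere $S$ lies inside some $W$. Sliding it moves simultaneously the balls capping the spheres of $\partial W$ on one side of $S$, and we may move them one at a time. The last assertion holds because loops in a punctured summand can be pushed off the support of a slide associated with $W$.

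(2) A regular neighborhood of the torus and a compressing disc is a solid torus minus a ball $E$. Every loop of translations of the boundary torus extends to a loop of rotations of the solid torus. Damping this loop near the boundary gives an isotopy that returns $E$ identically and ends at the twist.

(3) Slides of $Y_\Sigma$ can be taken with support away from the balls, and they then induce slides of $Y$. So we may assume that the homeomorphism is isotopic to the identity. Moving the balls one at a time expresses the induced map by slides of spheres of $\Sigma$.
\end{proof}

Standard systems also make sense in non-compact manifolds that are finite connected sums of prime manifolds.

\begin{proposition}\label{p:complement}
Let $X\subset M$ be compact with finitely many components. Then $M-X$ has finitely many reducible components, and each of them has a standard system. Choose one in each, and let $\Sigma_0$ be their union. For every homeomorphism $f$ of $M$ preserving $X$ there is a composition $h$ of slides and isotopies supported in $M-X$ with $hf(\Sigma_0)=\Sigma_0$.
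\end{proposition}

\begin{proof}
Mark one point in each component of $X$. A ball whose boundary misses $X$ and which contains no marked point misses $X$. This remains true after cutting and capping along spheres in $M-X$. By Kneser's finiteness theorem for $M$ punctured at the marked points, the process of cutting and capping $M-X$ along spheres that bound no balls terminates. This proves the first assertion.

Since $f$ carries standard systems to standard systems, it remains to relate two standard systems $\partial W$ and $\partial W'$ of one component $O$ by compactly supported slides and isotopies. Choose a compact connected submanifold $Y\subset O$ whose interior contains $W$, $W'$ and their copies of $S^2\times I$. By filling in compact complementary components and adding small 1-handles, we arrange that no component of $\overline{O-Y}$ is compact and that $\partial Y$ contains no sphere. A ball in $O_{\partial W}$ with boundary in $Y_{\partial W}$ then lies in $Y_{\partial W}$. Hence $\partial W$ is standard in $Y$, and so is $\partial W'$. An orientation-preserving homeomorphism of $Y$ takes $W$ to $W'$, so by Theorem \ref{t:Mc} slides and isotopies take $W'$ to $W$. By isotopy extension they can be supported in $\inte Y$.
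\end{proof}

\begin{corollary}\label{c:avoid}
A compact set $X\subset M$ with finitely many components is avoidable if and only if the module $\pi_2(M)$ is generated by maps $S^2\to M-X$. In that case $\Sigma_0$ is filling in $M$.
\end{corollary}

\begin{proof}
By Lemma \ref{l:pi2}, the system $\Sigma_0$ generates $\pi_2$ of each component of $M-X$. Now apply the same lemma to $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:compact}]
Take $\Sigma=\Sigma_0$ and combine Proposition \ref{p:complement} with Corollary \ref{c:avoid}.
\end{proof}

If $M$ is reducible and a connected incompressible surface $F$ misses a standard system, then that system is also standard in a component of $M-F$, and it can serve as $\Sigma_0$. This is the situation of the proof in \cite{NW}.

\section{Straightening relative to a surface}\label{s:straight}

Let $X\subset M$ be a generic surface and $R$ a compact subsurface of its regular part. Denote by $G=G(X,R)$ the group of orientation-preserving homeomorphisms of $M$ that preserve $X$ and are the identity on $X-R$. Let $K$ be the normal subgroup of those $h\in\Sl(M)$ with $h|_X=id$. For a sphere system $\Sigma$, let $G_\Sigma$ be its stabilizer in $G$. In this section and the next, \emph{bounded} means bounded in terms of the homeomorphism types of $M$ and of the pair $(X,R)$.

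\begin{theorem}\label{t:general}
If $R$ is avoidable, then there is a filling system $\Sigma$, transverse to $X$ and disjoint from $R$, such that
\begin{itemize}
\item[(a)] the subgroup $KG_\Sigma$ has finite index in $G$;
\item[(b)] every element of $G$ has a bounded positive power in $KG_\Sigma$.
\end{itemize}
\end{theorem}

We need relative forms of two classical results. Let $N$ be a compact oriented 3-manifold whose components are irreducible with non-empty boundary. Let $P\subset\partial N$ be a compact subsurface and $Q=\overline{\partial N-P}$.

Start with a collar of $P$, pinched along $\partial P$. Attach 2-handles inside $N$ until the frontier cannot be compressed further, and fill the frontier spheres with balls. The result $C$ is a \emph{characteristic compression body} of $P$. Its frontier is incompressible in $N$, and the components of $\overline{N-C}$ are irreducible. The next lemma is due to Bonahon \cite[Theorem 2.1]{Bon} for $P=\partial N$; see \cite[Proposition 4.1]{ChO} for essential subsurfaces. The same argument applies to any $P$.

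\begin{lemma}\label{l:body}
The submanifold $C$ is unique up to isotopy relative to $\partial N$.
\end{lemma}

\begin{proof}
Let $C_1,C_2$ be two choices, with frontiers $P_1,P_2$. By incompressibility and irreducibility, the discs defining $C_1$ can be isotoped off $P_2$. No component of $P_2$ lies in one of the filling balls of $C_1$, so we obtain $C_1\subset C_2$. Dually, $C_2$ is a pinched collar of $P_2$ together with 0-handles and 1-handles. Isotope $P_1$ off the cocores of the 1-handles, and hence into that collar. By \cite[Proposition 3.1]{Wa}, each component of $P_1$ is parallel there to a component of $P_2$. Since $C_1$ contains $P$ and each of its components meets $P$, there is exactly one parallel copy of each component of $P_2$. So $\overline{C_2-C_1}$ is a pinched collar.
\end{proof}

Suppose now that $P$ is incompressible and that every component of $N$ meets $Q$. Put $\cH=\pi_0\mathrm{Homeo}(N\text{ rel }Q)$. Let $\cT$ be the subgroup generated by Dehn twists about incompressible tori, and $\cA$ the subgroup generated by Dehn twists about incompressible annuli with boundary in $\inte P$. Both are normal.

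\begin{lemma}\label{l:Jo}
The subgroup $\cT\cA$ has finite index in $\cH$.
\end{lemma}

\begin{proof}
We use Johannson's theorem \cite[\S27, Corollary 27.6]{Jo}: for a Haken manifold with a complete and useful boundary pattern, the twists about essential admissible annuli and tori generate a subgroup of finite index in the mapping class group of the manifold with its pattern. For the use of boundary patterns in the study of relative mapping class groups, compare \cite{HoM1}.

By the Alexander trick we may add the disc components of $P$ to $Q$ and discard the components of $N$ that are balls. Triangulate $Q$ and subdivide barycentrically. Take as faces the components of $P$ and the 2-cells dual to the vertices of the subdivision. The subdivision is a flag complex in which $\partial Q$ is full. Hence the union of one, two or three pairwise adjacent faces is a disc or collapses onto a component of $P$, and the edges in its interior form the empty set, an arc or a tripod. This union is incompressible. So a curve that passes once through each of these faces and bounds a disc in $N$ also bounds a disc in their union, and that disc meets the edges in a cone. This says that the pattern is useful.

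Essential admissible annuli have their boundary in $P$, because the other faces are discs. Finally, the identity component of the group of cell-preserving homeomorphisms of $Q$ is contractible. So $\cH$ injects into the mapping class group of the pattern, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
We distinguish two cases. Part (b) in Case 1 is postponed to Section \ref{s:bound}.

\medskip
\emph{Case 1. All components of $M-X$ are irreducible.} If $X=\emptyset$, take $\Sigma=\emptyset$. Otherwise, let $N_0$ be the compact manifold obtained by cutting $M$ along $X$. Let $P_0\subset\partial N_0$ be the preimage of $R$, and $Q=\overline{\partial N_0-P_0}$. Elements of $G$ preserve orientation, so they induce homeomorphisms of $N_0$ that are the identity on $Q$.

Choose a filling system $\Sigma$ transverse to $X$ and disjoint from $R$. It gives a properly embedded planar surface $\Sigma_N\subset N_0$ with boundary in $\inte Q$. Compress $\Sigma_N$ as long as possible. This stops, because each compression divides the boundary circles of a component into two non-empty sets. Delete the closed components, which bound balls. The new $\Sigma$ is filling, and
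\begin{equation}\label{eq:sigma}
\Sigma\cap R=\emptyset,\quad\text{each sphere of $\Sigma$ meets $X$},\quad\text{$\Sigma_N$ is incompressible}.
\end{equation}

Let $C$ be a characteristic compression body of $P_0$. Its defining discs meet $\Sigma_N$ only in circles, so they can be isotoped off $\Sigma_N$. Every component of $\Sigma_N$ reaches $Q$, so we may assume $C\cap\Sigma_N=\emptyset$. Let $N$ be the union of the components of $\overline{N_0-C}$ that meet $Q$, and $P=\overline{\partial N-Q}$. Then $P$ is incompressible and $\Sigma_N\subset N$. We say that a homeomorphism of $M$ is \emph{supported in $N$} if it is the identity outside $\inte N$; in particular it is the identity on $X$.

By Lemma \ref{l:body}, $G=KG_C$, where $G_C$ is the stabilizer of $C$. Restriction gives a homomorphism $G_C\to\cH$. Let $\cH_\Sigma\le\cH$ consist of the classes with a representative that preserves $\Sigma_N$. We will use the following criterion.
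\begin{itemize}
\item[$(*)$] If $f\in G_C$ and $[f|_N]\in[s|_N]\,\cH_\Sigma$ for some $s\in\Sl(M)$ supported in $N$, then $f\in KG_\Sigma$.
\end{itemize}
Indeed, $s^{-1}f(\Sigma_N)$ is then isotopic to $\Sigma_N$ with fixed boundary. This isotopy extends to an isotopy of $N$ relative to $\partial N$, whose end map lies in $K$, as does $s$.

Let $Z\subset N$ be an incompressible torus, or an incompressible annulus with boundary in $\inte P$. Since $\Sigma_N\cap P=\emptyset$, the intersection $Z\cap\Sigma_N$ consists of circles. By \eqref{eq:sigma} and irreducibility, an isotopy of $Z$ removes those that are inessential in $Z$. There are three possibilities.
\begin{itemize}
\item $Z$ is an annulus. The remaining circles are parallel to its core. We can identify a neighborhood of $Z$ with $S^1\times I\times I$ so that $\Sigma_N$ meets it in sets $S^1\times\{x\}\times I$. The twist $(z,x,t)\mapsto(e^{2\pi it}z,x,t)$ preserves these sets. Hence
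\begin{equation}\label{eq:A}
\cA\le\cH_\Sigma.
\end{equation}
\item $Z$ is a torus that is incompressible in $M$. Circles in $\Sigma$ are null-homotopic in $M$, so none remain. Twists about $Z$ lie in $\cH_\Sigma$.
\item $Z$ is a torus that is compressible in $M$. Twists about $Z$ are supported in $N$ and lie in $\Sl(M)$, by Lemma \ref{l:slides}(2).
\end{itemize}
Regard a product of torus twists as a homeomorphism of $M$. As $\Sl(M)$ is normal, it can be written as $st$, where $s\in\Sl(M)$ is supported in $N$ and $t$ is a product of twists of the second kind. By \eqref{eq:A} and $(*)$, every $f\in G_C$ with $[f|_N]\in\cT\cA$ lies in $KG_\Sigma$. Lemma \ref{l:Jo} now gives (a).

\medskip
\emph{Case 2. The general case.} Take $\Sigma_0$ from Proposition \ref{p:complement}. It has a bounded number of spheres: the closed prime summands of the components of $M-X$ are summands of $M$, and each of the others contains one of the boundedly many ends of $M-X$. Let $G_1\le G$ consist of the elements that are the identity on a fixed collar of $\Sigma_0$. By Proposition \ref{p:complement}, $G=KG_{\Sigma_0}$. An element preserving each sphere of $\Sigma_0$ and its sides is isotopic relative to $X$ to an element of $G_1$. So $KG_1$ has bounded index in $G$.

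Put $\widehat M=M_{\Sigma_0}$, and let $B$ be the union of the capping balls. Surgery along discs in $\Sigma_0$ makes a filling system that misses $R$ disjoint from $\Sigma_0$ as well. Hence $R$ is avoidable in $\widehat M$, and Case 1 applies to each component of $\widehat M$. These components are sums of prime summands of $M$, so they belong to a finite list depending only on $M$. Let $\Sigma_1\subset\widehat M$ be the union of the systems from Case 1, moved off $B$ by an isotopy relative to $X$. Then $\Sigma=\Sigma_0\cup\Sigma_1$ is filling in $M$.

Each $f\in G_1$ induces a homeomorphism $\widehat f$ of $\widehat M$ that is the identity on $B$ and preserves each component. Suppose that $\widehat g=\widehat h\widehat f$ preserves $\Sigma_1$, where $\widehat h$ is the identity on $X$ and lies in $\Sl$ on each component. We claim that $f\in KG_\Sigma$.

Let $U$ be a component of $\widehat M-(X\cup\Sigma_1)$ that contains a ball of $B$. If $U$ is adjacent to $\Sigma_1$, then by \eqref{eq:sigma} it is adjacent to an open subset of $X-R$, which $\widehat g$ fixes together with its sides. Otherwise $U$ is a component of $\widehat M-X$, and both $\widehat f$ and $\widehat h$ preserve it. In either case $\widehat g(U)=U$. After changing $\widehat h$ by an isotopy supported away from $X\cup\Sigma_1$, we may therefore assume that $\widehat g$, and hence $\widehat h$, is the identity on $B$. By Lemma \ref{l:slides}(3), $\widehat h$ induces $h\in K$, and $hf(\Sigma)=\Sigma$. This proves the claim, which reduces both (a) and (b) to Case 1.
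\end{proof}

\section{Bounding the exponent}\label{s:bound}

We keep the notation of Case 1. Lemma \ref{l:Jo} gives no bound, since the pieces of $N$ can have symmetries of large order. We first make the homeomorphism trivial on $\partial N$, and then show that only a bounded part of the remaining symmetry is visible in $M$.

The surface $P$ arises from a double cover of $R$ by compressing and discarding components, so it has bounded complexity. Let $\cH_\partial\le\cH$ consist of the classes with a representative that is the identity on $\partial N$.

\begin{proposition}\label{p:boundary}
Every $\varphi\in\cH$ has a bounded positive power in $\cH_\partial\cA$.
\end{proposition}

\begin{proof}
Since $\cA$ is normal, we are free to take bounded powers and to multiply by elements of $\cA$. We add the disc components of $P$ to $Q$.

Let $(V,\Phi)$ be the characteristic pair of $(N,P)$ \cite[Chapter V]{JS}. It is a union of $I$-bundles and Seifert manifolds, unique up to isotopy, into which every essential annulus with boundary in $P$ can be deformed. Let $V_I$ be the union of its $I$-bundles over surfaces of negative Euler characteristic, and $\Phi_I=V_I\cap P$. The other components of $\Phi$ are annuli and tori.

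We may assume that $\varphi$ preserves $V_I$ and is fiber-preserving there \cite[Lemma 3.5]{Wa}. The base of $V_I$ has bounded complexity, and Dehn twists generate a subgroup of finite index in the mapping class group of a compact surface. After taking a bounded power and multiplying by twists about vertical annuli, we may thus assume that $\varphi|_{\Phi_I}$ is isotopic to the identity.

By Lemma \ref{l:Jo}, a power of $\varphi|_P$ is a product of twists about boundary curves of essential annuli. A pseudo-Anosov piece of $\varphi|_P$ would therefore lie in $\Phi_I$, so there is none. Nor is a power of $\varphi$ Anosov on a torus of $P$. Otherwise essential annuli would end on this torus in infinitely many slopes. The component of $(V,\Phi)$ containing it would then be $(T^2\times I,T^2\times\partial I)$, which would be a component of $N$ missing $Q$. Consequently, after a further bounded power, $\varphi|_P$ is a product of powers of twists about disjoint essential curves $c_1,\dots,c_r\subset\inte P$.

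No $c_i$ bounds a disc in $N$. Using twists about boundary-parallel annuli, we may assume that no two of them are isotopic in $\partial N$, and we discard those with exponent zero. McCullough \cite{Mc3} proved that if a homeomorphism of a compact orientable 3-manifold restricts to such a product on the boundary, then it is isotopic on the boundary to a product of twists about disjoint discs and annuli whose boundary curves are isotopic to the $c_i$. Here only incompressible annuli occur, and we place their boundaries near the $c_i$. The resulting element of $\cA$ has the same twisting exponents as $\varphi$, so it agrees with $\varphi$ on $P$ up to isotopy relative to $\partial P$.
\end{proof}

\begin{lemma}\label{l:torsion}
Let $Y$ be a compact oriented connected 3-manifold whose boundary is empty or consists of tori. The elements of finite order in $\mathrm{Homeo}^+(Y)/\Sl(Y)$ have only finitely many different orders.
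\end{lemma}

\begin{proof}
By Theorem \ref{t:Mc}, a fixed power of any element is represented by a map that is the identity outside the punctured irreducible summands; note that twists about spheres are slides. This map is given by homeomorphisms $u_i$ of the summands $Y_i$. Suppose that the element has finite order. By Lemma \ref{l:slides}(1) and the malnormality of free factors, a power of $u_i$ induces an inner automorphism of $\pi_1(Y_i)$ and is isotopic to the identity on $\partial Y_i$.

If $Y_i$ is Haken, this power is isotopic to the identity, by \cite[Theorem 7.1]{Wa} or directly for a solid torus. Moreover, the mapping class group of $Y_i$ is virtually torsion-free \cite{Mc2}. If $Y_i$ is not Haken, then it is closed and its mapping class group is finite, as a consequence of geometrization; see \cite{HoM2}. Hence a power of $u_i$ with exponent depending only on $Y$ is isotopic to the identity. Lemma \ref{l:slides}(3) completes the proof.
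\end{proof}

\begin{proposition}\label{p:interior}
Let $u$ be a homeomorphism of $M$ supported in $N$. A bounded positive power of $u$ has the form $sv$, where $s$ and $v$ are supported in $N$, $s\in\Sl(M)$, and $v$ is the identity on $\Sigma$.
\end{proposition}

\begin{proof}
Let now $V\subset\inte N$ be the characteristic Seifert submanifold of the pair $(N,\emptyset)$. It is unique up to isotopy and contains every incompressible torus of $N$ up to isotopy. Let $V_0$ be the union of the components that contain a torus incompressible in $M$. Such a torus can be made vertical, so the regular fibers of $V_0$ have infinite order in $\pi_1(M)$.

\medskip
\emph{Step 1. We may assume that $V_0\cap\Sigma=\emptyset$ and $u(V_0)=V_0$.} Isotope $V$ so that $\partial V_0$ meets $\Sigma_N$ minimally. By \eqref{eq:sigma}, every component of $\Sigma\cap V_0$ is then essential in $V_0$, so it is isotopic to a vertical annulus or a horizontal surface. A vertical annulus contains a regular fiber. A horizontal surface contains an essential curve of a torus that is incompressible in $M$. Neither curve can lie on a sphere, so $V_0\cap\Sigma=\emptyset$. By uniqueness of $V$, an isotopy supported in $N$ makes $u$ preserve $V$, and hence $V_0$.

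\medskip
\emph{Step 2. Every component $Y$ of $\overline{M-V_0}$ is $\pi_1$-injective in $M$ and belongs to a finite list of manifolds depending only on $M$.} Let $\Sigma'\subset\Sigma$ be a minimal filling subsystem. It has at most as many spheres as $M$ has prime summands. Let $M'$ be a component of $M_{\Sigma'}$. A torus of $\partial V_0$ in $M'$ contains a regular fiber, so it does not lie in a ball. If it is compressible, it therefore bounds a solid torus, and this solid torus contains no component of $V_0$. Thus every component of $\overline{M'-V_0}$ is either $M'$ itself, or a solid torus whose core has infinite order in $\pi_1(M')$, or a submanifold bounded by incompressible tori.

All these pieces are $\pi_1$-injective in $M'$. They have finitely many homeomorphism types. Indeed, a piece of the last kind is, up to isotopy, an $I$-bundle over a torus or Klein bottle, or a union of JSJ pieces of $M'$ and vertical submanifolds of its Seifert pieces; and a compact 2-orbifold has only finitely many systems of disjoint non-parallel essential curves up to Dehn twists. The manifold $Y$ is assembled from such pieces along spheres of $\Sigma'$. This gives the finite list, and $\pi_1$-injectivity follows from the normal form theorem for graphs of groups.

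\medskip
\emph{Step 3. If $u(Y)=Y$, then a power of $u|_Y$ lies in $\Sl(Y)$.} By Lemma \ref{l:Jo} with $Q=\partial N$, some $u^j$ is isotopic relative to $\partial N$ to $t_1t_0$, where $t_0$ and $t_1$ are products of twists about tori in the interiors of $V_0$ and $V-V_0$, respectively. The components of $N$ have boundary, so they do not fiber over the circle with closed fibers. In this situation Laudenbach's theorem \cite[Lemma 1.3]{HM} says that an isotopy between homeomorphisms that both preserve a closed incompressible surface can be deformed, relative to $\partial N$, to preserve the surface throughout. Apply it to $\partial V_0$ and extend the isotopy by the identity outside $N$. We find that $u^j|_Y$ is isotopic to $t_1|_Y$. The tori used in $t_1$ are compressible in $M$, so by Step 2 those lying in $Y$ are compressible in $Y$. By Lemma \ref{l:slides}(2), $u^j|_Y\in\Sl(Y)$.

\medskip
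Every component $Y$ that is not contained in $\inte N$ contains a fixed point of $u$, so it is preserved. By Steps 2 and 3 and Lemma \ref{l:torsion}, there is an exponent $e$ depending only on $M$ such that $u^e|_Y\in\Sl(Y)$ for all such $Y$. Outside a thin collar of $\partial Y$, the map $u^e|_Y$ then agrees with an element of $\Sl(M)$ supported in $Y$. Let $s$ be the product of these elements and $v=s^{-1}u^e$.

The support of $v$ lies in the union of $V_0$, the collars, and the components of $\overline{M-V_0}$ contained in $\inte N$. This union lies in $\inte N$. It misses $\Sigma$, because every sphere of $\Sigma$ misses $V_0$ and meets $X$. Finally, $s=u^ev^{-1}$ is supported in $N$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:general}]
Let $f\in G_C$. By Proposition \ref{p:boundary}, a bounded power of $[f|_N]$ lies in $[u|_N]\cA$ for some $u$ supported in $N$. By Proposition \ref{p:interior} and the normality of $\cA$, a further bounded power lies in $[s|_N][v|_N]\cA$. This set is contained in $[s|_N]\cH_\Sigma$ by \eqref{eq:A}. Since $G=KG_C$, the criterion $(*)$ gives (b) in Case 1.
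\end{proof}

\section{Embedded and immersed surfaces}\label{s:surfaces}

An isotopy of a generic surface $X$ lifts to the boundary of $M$ cut along $X$, and so it extends to $M$ by means of a collar.

\begin{proof}[Proof of Theorem \ref{t:main}]
Conditions (3) and (4) are equivalent by Corollary \ref{c:avoid}, and (2) implies (1).

Assume (1). Then a map isotopic to a power of $f|_F$ preserves $F\cap\Sigma$, for some filling system $\Sigma$ transverse to $F$. The essential circles of $F\cap\Sigma$ are thus periodic up to isotopy, and by Nielsen--Thurston theory $R$ can be isotoped in $F$ off their union. The inessential circles can be removed by surgery on $\Sigma$ along innermost discs of $F$. This proves (3).

Assume (3). A power of $f$, with exponent depending only on $F$, is isotopic through homeomorphisms preserving $F$ to an element of $G(F,R)$. For a given $F$ there are finitely many homeomorphism types of pairs $(F,R)$. So Theorem \ref{t:general}(b) gives (2), with $k$ a common multiple of the finitely many possible exponents.
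\end{proof}

\begin{remark}
There is a criterion for every generic surface $X$, orientable or not. A power of $f$ can be straightened relative to $X$ if and only if a power of $f|_X$ is isotopic to a map supported in an avoidable compact subsurface of the regular part. Sufficiency is Theorem \ref{t:general}. For necessity, if $g$ preserves $X$ and $\Sigma$, then a power of $g|_X$ is isotopic to a map that is the identity near the graph formed by $X\cap\Sigma$ and the double curves.
\end{remark}

A $\pi_1$-injective generic surface need not be avoidable. However, its intersection with the spheres can be confined to a neighborhood of the double curves.

\begin{proposition}\label{p:regular}
Let $X$ be the image of a self-transverse immersion $\iota\colon F\to M$ of a closed surface that is $\pi_1$-injective on each component. Then every compact subsurface $R$ of the regular part of $X$ is avoidable.
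\end{proposition}

\begin{proof}
Identify $R$ with its preimage in $F$, and let $L=\partial R$, a link in $M$. We make two observations. First, the preimage of an embedded sphere transverse to $\iota$ consists of disjoint circles that bound discs in $F$. In particular, a sphere transverse to $L$ meets each component of $L$ in an even number of points. Second, since $R$ misses the double curves, a small normal push moves the image of any disc in $F$ off $R$.

\medskip
\emph{Step 1. The link $L$ is avoidable.} Choose a filling system $\Sigma$, transverse to $\iota$ and $L$, with $|\Sigma\cap L|$ minimal, and suppose that $\Sigma\cap L\neq\emptyset$. Let $E$ be the exterior of $L$ and $\Sigma_E=\Sigma\cap E$. After surgeries in $E$ we may assume that $\Sigma_E$ has no compressing disc.

Take a circle of $\iota^{-1}(\Sigma)$ that meets $L$, and a disc $D\subset F$ bounded by it. An outermost arc of $L\cap D$ cuts off a bigon. Pushing this bigon off $R$, we see that a path in $\Sigma_E$ joining two different boundary circles is homotopic in $E$, relative to its endpoints, into $\partial E$.

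Double $E$ along the boundary tori met by $\Sigma$. The double of the path is null-homotopic, but it is homologically non-trivial in the double of $\Sigma_E$. By the loop theorem, the latter surface has a compressing disc. Choose one that meets the doubling tori minimally. These tori are divided by $\Sigma$ into meridional annuli. No meridian bounds a disc in $E$, by the parity observation, so the intersection contains no circles. It is non-empty because $\Sigma_E$ has no compressing disc, and by minimality each of its arcs spans an annulus.

An outermost arc therefore cuts off an embedded disc in $E$ bounded by an arc in $\Sigma_E$ and an arc spanning an annulus. The ends of this annulus correspond to distinct points of $\Sigma\cap L$, again by parity. The disc guides an isotopy of $\Sigma$ that removes these two points, contradicting minimality.

\medskip
\emph{Step 2. The surface $R$ is avoidable.} Now $\Sigma\cap R$ consists of disjoint circles. Each circle $c$ bounds a disc $D_c\subset F$. Replace an annular neighborhood of $c$ in $\Sigma$ by the two normal push-offs of $\iota(D_c)$. We obtain singular spheres in $M-R$. The annulus and the two push-offs together bound a singular ball, so the new spheres generate a submodule of $\pi_2(M)$ that contains the spheres of $\Sigma$. By Lemma \ref{l:pi2} and Corollary \ref{c:avoid}, $R$ is avoidable.
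\end{proof}

\begin{proof}[Proof of Theorem \ref{t:immersed}]
Let $R$ be the complement in $X$ of an open regular neighborhood of the double curves. It is avoidable by Proposition \ref{p:regular}. Take $\Sigma$ from Theorem \ref{t:general}. The homeomorphisms that can be straightened using $\Sigma$ form a subgroup, since the permitted maps $h$ form a normal subgroup of $\mathrm{Homeo}(M,X)$.

Up to isotopy, the germ of a homeomorphism of $X$ along the double curves is determined by finitely many combinatorial data: its action on the triple points, the oriented double arcs and circles, and the adjacent sheets. Hence the elements of $\mathrm{Homeo}(M,X)$ that can be isotoped into $G(X,R)$, preserving $X$, form a subgroup whose index is bounded in terms of $X$. Both assertions now follow from Theorem \ref{t:general}.
\end{proof}

\section{Examples}\label{s:examples}

We first explain why standard systems do not suffice.

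\begin{example}\label{e:standard}
Let $J$ be the orientable twisted $I$-bundle over a closed non-orientable surface that has a pseudo-Anosov map. The orientation-preserving lift $\phi$ of this map to $F=\partial J$ extends over $J$, and hence over $J\#\RP$. Let $M$ be the double of $J\#\RP$ and $f$ the doubled extension. Then $F$ is incompressible, and $M=M_1\#\RP\#\RP$, where $M_1$ is the double of $J$.

Suppose that a homeomorphism $g$ with $g|_F=\phi$ preserves a standard system $\partial W$. A power of $g$ preserves each component of $M-\partial W$. All positive powers of $\phi$ are topologically transitive, so $F$ lies in the closure of one component, necessarily the punctured $M_1$. The complement of this summand is connected, so both punctured copies of $\RP$ lie on the same side of $F$. They give non-conjugate involutions in $\pi_1(M)$, whereas $\pi_1(J)*\mathbb Z/2$ has only one conjugacy class of involutions. So no such $g$ exists.
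\end{example}

A filling system $\Sigma$ lifts to the universal cover $\widetilde M$ and has a dual tree there, on which $\pi_1(M)$ acts. We call an element \emph{hyperbolic} if it fixes no vertex. It then translates along an axis.

\begin{lemma}\label{l:tree}
Let $g$ preserve $\Sigma$ and a connected generic surface $X$ with $\chi(X)\ne0$. Let $\widetilde X\subset\widetilde M$ be a component of the preimage of $X$. Suppose that a homotopy from $id_X$ to $g|_X$ lifts to a homotopy from $id_{\widetilde X}$ to $\widetilde g|_{\widetilde X}$, where $\widetilde g$ is a lift of $g$. Then $\widetilde g$ fixes pointwise the axis of every hyperbolic element $\gamma$ that preserves $\widetilde X$.
\end{lemma}

\begin{proof}
The lifted homotopy is equivariant, so $\widetilde g$ commutes with $\gamma$ and acts on its axis by a translation. The Nielsen fixed point class of $g|_X$ determined by the homotopy has index $\chi(X)\ne0$; see \cite{Ji}. So $\widetilde g$ has a fixed point, and the translation is trivial.
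\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(1) Choose an open book decomposition of $M$ with pseudo-Anosov monodromy \cite{CH}. Two opposite pages form a Heegaard surface $F$. Turning the pages once around the binding gives a homeomorphism $f$ that acts on each page by the monodromy. The active subsurface of $f|_F$ contains a page, up to isotopy. The complement of a page is an open handlebody, while $\pi_2(M)\neq0$. So condition (4) of Theorem \ref{t:main} fails.

\medskip
(2) Take a rotation of $S^3$ of order $p$ and attach copies of $\RP$ along a free orbit of balls. This gives a homeomorphism $\rho$ of $M=\#_p\RP$ of order $p$ that cyclically permutes the natural basis $e_1,\dots,e_p$ of $H_1(M)=(\mathbb Z/2)^p$. Choose a generic arc from a point $x$ to $\rho(x)$ that runs once along a generator of the first summand. Its translates form a knot $\kappa$ in the class $e_1+\dots+e_p$, and $\rho$ acts on a tubular neighborhood of $\kappa$ by a rotation. Hence $\rho$ is isotopic to a map $f$ that is the identity on a tubular neighborhood $U$ of $\kappa$. Let $X\subset U$ be the boundary of a thinner neighborhood, with one small handle added.

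For the second assertion, form inside $U$ the connected sum with $F_0\times S^1$, where $F_0$ has genus two, and extend $f$ by the identity. Take two parallel copies of $F_0$, with the connected sum performed between them. Push two thin fingers of one copy through the other, the first directly and the second after it has run once along $\kappa$. Let $X$ be the union of the two surfaces.

In both cases $X$ is connected, $\chi(X)\neq0$, $f|_X=id$, and $X$ contains a loop $\gamma$ homologous to $\kappa$. Suppose that $g=hf^k$ straightens $f^k$ using $\Sigma$. There are no $S^1\times S^2$ summands, so $H_1(M)$ is the direct sum of the first homology groups of the components of $M-\Sigma$. Among these components are $p$ punctured copies of $\RP$, carrying the classes $e_i$, and the others have torsion-free homology. Hence $\gamma$ is hyperbolic, and its axis contains a vertex lying over a punctured $\RP$. By Lemma \ref{l:tree}, $g$ preserves this component, so it fixes some $e_i$. But $h$ acts trivially on $H_1(M)$, by Lemma \ref{l:slides}(1). So $\rho^k$ fixes $e_i$, and $p$ divides $k$.

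\medskip
(3) Write $\pi_1(\RP\#\RP)=\langle a\rangle*\langle b\rangle$, and let $U$ be a solid torus whose core represents $\gamma=ab$. The rotation $r$ of $U$ through $2\pi/p$ in the direction of the core extends to a homeomorphism $f$ isotopic to the identity. Let $F\subset U$ be a concentric torus with an $r$-orbit of $p$ small handles added. A component $\widetilde F$ of its preimage has stabilizer $\langle\gamma\rangle$, and $r|_F$ has a lift $\widetilde r$ to $\widetilde F$ with $\widetilde r^{\,p}=\gamma$.

Suppose that $g=hf^k$ straightens $f^k$ using $\Sigma$. Lift an isotopy from $r^k|_F$ to $g|_F$, starting at $\widetilde r^{\,k}$. Its end map extends to a lift $\widetilde g$ of $g$ that commutes with the hyperbolic element $\gamma$. Lemma \ref{l:tree} applies to $\gamma^{-k}\widetilde g^{\,p}$. So $\widetilde g$ translates the axis of $\gamma$ by $k/p$ times the translation length of $\gamma$.

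Since $g\in\Sl(M)$ acts trivially on homology, it preserves the punctured $\RP$ that carries $a$. The vertices over this component are the fixed vertices of the conjugates of $a$. These conjugates reverse the axis, so their fixed vertices lie on it, and they form a single $\langle\gamma\rangle$-orbit. As $\widetilde g$ preserves this orbit, $k/p$ is an integer.
\end{proof}

\end{document}
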